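\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ang}{ang}

\title{Abelianization works almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fenyes showed that a uniformly hyperbolic $\SL_2\C$ local system on a compact translation surface can be abelianized. We show that the hyperbolicity hypothesis is almost always satisfied, in every rank. On every compact translation surface, in almost every direction, an open, dense, full-measure set of $\SL_d\C$ local systems can be abelianized. The same holds for twisted $\SL_2\C$ local systems on a closed surface.

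Some directions do have to be excluded. In every genus $g\ge 2$, we find a maximal, uniquely ergodic lamination along which no representation near the trivial one is Anosov. This disproves, in every rank, the density conjecture of Maloni, Martone, Mazzoli, and Zhang.
\end{abstract}

\section{Introduction}

\subsection{Context}

\subsubsection{Which local systems can be abelianized?}

Abelianization trades a local system for a diagonal one by regluing it along the critical leaves of a flat surface~\cite{GMN,HN}. When the leaves run into punctures, it applies to a generic local system. That's why it gives coordinates on almost the whole character variety.

On a compact surface, the leaves are typically dense. Fenyes~\cite{Fen} proved that abelianization still works for an $\SL_2\C$ local system on a compact translation surface with no vertical saddle connections, provided the local system is \emph{uniformly hyperbolic} along the vertical flow. Applied to hyperbolic structures, the process recovers the shear coordinates of Bonahon and Thurston~\cite{Bon}. The uniformly hyperbolic local systems form a nonempty open set, but the theorem doesn't say how large that set is.

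\subsubsection{The density conjecture}

The same issue arises in higher rank. Building on work of Bonahon and Dreyer~\cite{BD17}, Maloni, Martone, Mazzoli, and Zhang~\cite{MMMZ} put shear-bend coordinates on a set $\mathcal{R}_d(\lambda)\subset\Hom(\pi_1C,\PGL_d\C)$, for each maximal geodesic lamination $\lambda$ on a closed surface $C$. Its elements are the representations that are Borel Anosov along $\lambda$, with flags in general position at the corners of each complementary triangle. The Borel Anosov condition (see also~\cite{Wang}) is the rank-$d$ version of uniform hyperbolicity. In the introduction of~\cite{MMMZ}, they conjecture that $\mathcal{R}_d(\lambda)$ is dense for every $\lambda$.

\subsection{Results}

\subsubsection{Abelianization for almost every local system}

Write $\sigma_1\ge\dots\ge\sigma_d$ for singular values. A rank-$d$ local system is \emph{$k$-dominated} in the direction $\theta$ if the ratio $\sigma_k/\sigma_{k+1}$ of its parallel transport grows exponentially, with uniform constants, along all the leaves in that direction. It's \emph{dominated} if this holds for some $k\in\{1,\dots,d-1\}$, and \emph{uniformly hyperbolic} if it holds for all of them. For $d=2$, both conditions are the one in~\cite{Fen}.

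\begin{main}\label{A}
Let $\Sigma$ be any compact connected translation surface, and $\B$ its nonempty set of singularities, which may include marked points. For almost every direction $\theta$ and every $d\ge2$, the local systems that are uniformly hyperbolic in the direction $\theta$ form an open, dense, full-measure subset of $\Hom(\pi_1(\Sigma\smallsetminus\B),\SL_d\C)$.

Each of them can be abelianized: the ordered products of its slithering jumps converge, and regluing by them gives a local system with diagonal structure group.
\end{main}
\begin{proof}
Sections \ref{recognizing}--\ref{blocks}.
\end{proof}

Local systems that come from a closed surface have scalar holonomy around the singularities. They form a null set in Theorem~\ref{A}, so they need their own statement.

\begin{main}\label{B}
Let $C$ be any closed half-translation surface of genus at least two, with all cone angles at least $3\pi$. For almost every direction $\theta$ and every $d\ge2$, the local systems that are dominated in the direction $\theta$ form an open, dense, full-measure subset of $\Hom(\pi_1C,\SL_d\C)$. They're uniformly hyperbolic if $d=2$, or if $d=3$ and the foliations of $C$ aren't orientable.
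\end{main}
\begin{proof}
Sections \ref{recognizing}--\ref{typical}.
\end{proof}

Twisted $\SL_2\C$ local systems differ from ordinary ones only by signs, so almost every one of them can be abelianized in almost every direction. Integrating over $C$ shows that for $d=2$, on the component of representations that lift to $\SL_2\C$, the density conjecture holds for almost every measured lamination.

\subsubsection{Exceptional directions}

It's natural to hope that any direction without saddle connections would do in Theorems \ref{A} and~\ref{B}. That's false, even if we only ask for density.

\begin{main}\label{Cthm}
\leavevmode
\begin{enumerate}
\item In every genus $g\ge2$, there's a half-translation surface $C$ with all cone angles $3\pi$, and a direction $\theta$ without saddle connections, with the following property. For every $d\ge2$, the trivial representation has a neighborhood in $\Hom(\pi_1C,\SL_d\C)$ in which nothing is dominated in the direction $\theta$.
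\item On the square torus with one marked point, there's an irrational direction in which uniform hyperbolicity fails on a nonempty open set of $\SL_2\C$ local systems.
\end{enumerate}
In both cases, the Teichm\"uller ray in the given direction stays in a compact subset of the stratum.
\end{main}
\begin{proof}
Section \ref{fails}.
\end{proof}

The foliation in part 1 straightens to a maximal lamination $\lambda$, which is minimal, and uniquely ergodic by Masur's criterion~\cite{Mas}. A representation that's Borel Anosov along $\lambda$ is dominated in the direction $\theta$, and $\SL_d\C\to\PGL_d\C$ is a local isomorphism. Hence \emph{the density conjecture of~\cite{MMMZ} fails in every genus and every rank}.

The almost-everywhere version of the conjecture is only partly settled here. On a closed surface, we don't obtain full uniform hyperbolicity for $d\ge4$. We also don't treat the general position requirement for $d\ge3$, or the representations that don't lift to $\SL_d\C$.

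\subsubsection{Related work}

Earlier genericity results mostly concern rank two, on small surfaces or with real coefficients. On the punctured torus, Tan, Wong, and Zhang~\cite{TWZ} and Ghazouani and Martin-Baillon~\cite{GMB} show, for large classes of representations, that the bad directions form a Cantor set. The latter authors conjecture that the bad laminations of a generic $\SL_2\R$ representation are nowhere dense in higher genus too. Theorem~\ref{B} gives a complex counterpart of that prediction. Related results include Kotani's theorem on finitely-valued potentials~\cite{Kot}, and Cantat, Dupont, and Martin-Baillon's classification of stationary measures on Markov surfaces~\cite{CDM}. Our renormalization uses the lift of the Teichm\"uller flow to a bundle of character varieties, studied by Forni and Goldman~\cite{FoG}.

The convergence of slithering products under an Anosov hypothesis is known in higher rank~\cite{BD17,Pfeil,MMMZ}. Section~\ref{blocks} adapts Fenyes's proof, because we need a version that supports an induction on rank.

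Theorem~\ref{Cthm} rests on Ghys's iterated commutator argument~\cite{Ghys}. Rebelo and Roeder~\cite{RR} used that argument to show that the mapping class group acts locally non-discretely near the origin of the Markov surface. We turn non-discreteness into a direction that's bad for a whole open set, and we use the Torelli group to do it in every genus and rank.

\subsection{Contents}

\noindent\textbf{\textit{Tools.}} Section~\ref{recognizing} gives a finite test for domination. Section~\ref{coords} describes the growth of parallel transport far out in the character variety.

\smallskip\noindent\textbf{\textit{Abelianization.}} Section~\ref{typical} shows that domination is typical. Section~\ref{blocks} upgrades domination to uniform hyperbolicity.

\smallskip\noindent\textbf{\textit{Examples.}} Section~\ref{fails} constructs the exceptional directions.

\subsection{Setup}

We'll prove Theorems \ref{A} and \ref{B} side by side.
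\begin{itemize}
\item In the \emph{free setting}, ``the surface'' is $\Sigma$, and $S=\Sigma\smallsetminus\B$.
\item In the \emph{closed setting}, ``the surface'' is $C$, and $S=C$. We let $\Sigma$ be a component of the translation double cover, and pull local systems back to it when we need oriented leaves. Deformations of $\Sigma$ will always come from deformations of $C$.
\end{itemize}
The variety $\Hom(\pi_1S,\SL_d\C)$ is irreducible (see~\cite{RBC} for the closed setting), and ``almost every'' refers to Lebesgue measure on its smooth part. Domination only depends on the projectivization of a local system.

We'll use two facts about the $\SL_2\R$ action on the stratum of the surface.\footnote{Marked points cause no trouble, since they become true singularities on a branched cover.} Let $a_t=\operatorname{diag}(e^t,e^{-t})$, and let $r_\theta$ rotate the direction $\theta$ to the vertical.
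\begin{itemize}
\item For almost every $\theta$, the ray $a_tr_\theta\Sigma$ has an accumulation point in the stratum as $t\to\infty$, and the direction $\theta$ is uniquely ergodic~\cite{KMS}.
\item Every $\SL_2\R$ orbit closure contains a surface which is a union of vertical cylinders~\cite{SW}.
\end{itemize}

\section{Recognizing domination}\label{recognizing}

\subsection{Overview}
Domination can be certified by finitely many matrices. We'll set up the certificate, and apply it near a periodic direction.

\subsection{Words}

Triangulate the surface by saddle connections, and lift the triangulation to $\Sigma$. Nearby surfaces are obtained by changing the shapes of the triangles, so they carry the same triangulation and the same local systems.

A \emph{letter} is a way of crossing a triangle, in through one side and out through another. These sides share a vertex, the \emph{pivot}. The letter is a \emph{left turn} or a \emph{right turn} according to which side the pivot is on. A \emph{word} is a finite sequence of consecutive letters. It's a \emph{$\theta$-word} if it's spelled by a segment in the direction $\theta$ that misses the vertices, and it's \emph{straight} if it's a $\theta$-word for some $\theta$.

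\begin{enumerate}
\item[(W1)] A straight word is a $\theta$-word for an open set of $\theta$, and therefore for some $\theta$ without saddle connections. Runs of like turns in straight words have bounded length, because a segment subtends an angle less than $\pi$ at a pivot.
\item[(W2)] If $\theta$ has no saddle connections, each $\theta$-word occurs in all long enough $\theta$-words. This follows from minimality~\cite[\S3.5.3]{Fen}.
\item[(W3)] If $\theta$ has no saddle connections, and $n$ is given, then for all $(\Sigma',\theta')$ near $(\Sigma,\theta)$, the $\theta'$-words of length $n$ on $\Sigma'$ are $\theta$-words on $\Sigma$.
\end{enumerate}
To see (W3), unfold the triangles of a word into the plane. The word is a $\theta$-word when some line in the direction $\theta$ has the left endpoints of the crossed edges strictly on its left, and the right endpoints strictly on its right. These inequalities hold weakly in a limit. If they can't be made strict, a left and a right endpoint lie on a common leaf, giving a saddle connection.

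Fix a frame for the local system $\rho$ at each co-oriented edge. Parallel transport gives matrices $\rho(w)$ with $\rho(ww')=\rho(w')\rho(w)$. In these terms, $\rho$ is $k$-dominated in the direction $\theta$ if there's a $c>0$ such that
\[ (\sigma_k/\sigma_{k+1})\,\rho(w)\ge c\,e^{c|w|} \]
for all $\theta$-words $w$. The frames and the triangulation don't matter. By a theorem of Bochi and Gourmelon~\cite{BoG}, this is equivalent to having a continuous invariant splitting over the bi-infinite itineraries, in which a $k$-dimensional summand grows exponentially faster than its complement.

\subsection{A finite test}

Here's a simple form of the avalanche principle of Goldstein and Schlag~\cite{GS}.

\begin{lemma}\label{avalanche}
Let $0<\epsilon\le1$. Suppose the invertible matrices $b_1,\dots,b_n$ satisfy
\begin{equation}\label{test}
\|b_{i+1}b_i\|\ge\epsilon\|b_{i+1}\|\|b_i\|,
\qquad (\sigma_2/\sigma_1)\,b_i\le\epsilon^2/100 .
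\end{equation}
Then $(\sigma_2/\sigma_1)(b_n\cdots b_1)\le25^{-n}$.
\end{lemma}
\begin{proof}
Let $\kappa=\epsilon^2/100$, and scale each $b_i$ to have norm one. The singular value decomposition gives $b_i=u_iv_i^*+e_i$, where $u_i,v_i$ are unit vectors, $\|e_i\|\le\kappa$, and the image of $e_i$ is orthogonal to $u_i$. The first hypothesis gives $|v_{i+1}^*u_i|\ge\epsilon-2\kappa\ge0.9\epsilon$.

If $x$ is a unit vector with $a=|v_i^*x|\ge\epsilon/2$, then $\|b_ix\|\ge\epsilon/2$, and
\[ \frac{|v_{i+1}^*b_ix|}{\|b_ix\|}\ge\frac{0.9\epsilon a-\kappa}{a+\kappa}\ge\frac\epsilon2 . \]
Starting from $x=v_1$, we get $\sigma_1(b_n\cdots b_1)\ge(\epsilon/2)^n$. Taking exterior squares gives $(\sigma_1\sigma_2)(b_n\cdots b_1)\le\kappa^n$. The result follows.
\end{proof}

Let's say $\rho$ \emph{passes the test at length $m$} in the direction $\theta$ if, for some $k$ and $\epsilon$, the pair $\Lambda^k\rho(w),\Lambda^k\rho(w')$ satisfies \eqref{test} whenever $ww'$ is a $\theta$-word with $|w|=|w'|=m$.

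\begin{cor}\label{stable}
Suppose $\theta$ has no saddle connections.
\begin{enumerate}
\item For each $m$, there's a neighborhood of $(\Sigma,\theta)$ throughout which every $\rho$ passing the test at length $m$ in the direction $\theta$ is dominated.
\item If $\rho$ is $k$-dominated in the direction $\theta$, then $k$-domination holds, with uniform constants, on a neighborhood of $(\Sigma,\theta,\rho)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part 1 follows from (W3) and Lemma~\ref{avalanche}. In part 2, $\|\Lambda^k\rho(w)\|$ is comparable to the expansion of volume along the fast summand, which is multiplicative. The first inequality of \eqref{test} therefore holds strictly for some $\epsilon$ independent of $m$. For large $m$, so does the second. Only finitely many words are involved, so nearby local systems pass the same test.
\end{proof}

\subsection{Near a periodic direction}

\begin{lemma}\label{periodic}
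If $\Sigma$ is a union of vertical cylinders, almost every $\rho$ is dominated in some direction without saddle connections.
\end{lemma}
\begin{proof}
Put a base point in each cylinder, and let $g_i$ be the upward holonomy around the $i$th one. For each vertical saddle connection $e$, with cylinder $i$ on its left and cylinder $j$ on its right, let $h_e$ be the transport from base point $i$ to base point $j$ along a fixed path through $e$. Consider the following condition.
\begin{quote}
The eigenvalues of each $g_i$ have distinct moduli, and each $h_e$ has no zero entries when written in eigenbases of $g_i$ and $g_j$.
\end{quote}
Assume it holds. Transport along a leaf tilted slightly to the right of vertical is a product of blocks $h_eg_i^n$. The exponents $n$ are bounded for a fixed tilt, and they all go to infinity as the tilt goes to zero. After rescaling, $g_i^n$ converges to the projection $\pi_i$ onto its top eigenline. Since $\pi_jh_e\pi_i\ne0$, the blocks satisfy \eqref{test} for every small enough positive tilt. So $\rho$ is $1$-dominated in an interval of directions.

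It remains to show that the condition holds almost everywhere. Where the $g_i$ have distinct eigenvalues, it's the nonvanishing of a real-analytic function, so one example is enough. Take a Fuchsian representation of $\pi_1S$. The lifts of the two cores on either side of $e$ are disjoint, and they aren't parallel, because the endpoints of $e$ lie between them. Their axes therefore have distinct, unlinked endpoints. In suitable eigenbases, $h_e$ is then a $2\times2$ matrix with positive entries. Its symmetric powers have positive entries too, so the $(d-1)$st symmetric power of the Fuchsian representation is an example.
\end{proof}

\section{Local systems near infinity}\label{coords}

\subsection{Overview}
Renormalization will push local systems far out in the character variety. We'll follow them using coordinates in which the invariant volume is the Haar measure of a complex torus.

\subsection{Torus coordinates}\label{charts}

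In each setting, there's a space $\X$ of projective local systems with a measure $\vol$, a closed cone $\mathcal{K}\subset\R^N$, and an almost-everywhere defined map $z\colon\X\to(\C^\times)^N$, with these properties.
\begin{enumerate}
\item[(X1)] The mapping class group preserves $\vol$. A property of projective local systems holds almost everywhere in $\X$ if and only if it holds almost everywhere in $\Hom(\pi_1S,\SL_d\C)$.
\item[(X2)] The map $z$ is injective, it identifies $\vol$ with Haar measure on its image, and $\log|z|\in\mathcal{K}$.
\item[(X3)] There are matrices $M(w)\in\GL_d\C(z)$, with $M(ww')=M(w')M(w)$, whose values at $z(\rho)$ give the matrices $\rho(w)$, up to scale, in suitable frames.
\end{enumerate}

\subsubsection{The free setting}\label{network}

Let $\X$ be Fock and Goncharov's space of $\PGL_d\C$ local systems with an invariant flag at each puncture~\cite[\S\S9--10]{FG}. Forgetting the flags is dominant and generically finite. The triangulation gives birational coordinates on $\X$, indexed by the lattice points $a+b+c=d$ of the triangles, corners excluded. Each edge carries $d-1$ of these points. A change of triangulation acts by a sequence of cluster transformations, which preserve $\bigwedge d\log z_i$ up to sign. This gives (X1) and (X2), with $\mathcal{K}=\R^N$.

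The matrices in (X3) are the path matrices of planar networks~\cite[\S9]{FG}, \cite{CS,BaG}. Up to conventions, such as inverting the coordinates, the network of $w$ looks like this.
\begin{itemize}
\item There are $d$ wires running along $w$, numbered from left to right. Between wires $k$ and $k+1$ lies the $k$th \emph{strip}.
\item In each triangle, the $k$th strip covers the row of lattice points that joins the $k$th point of the entry edge to the $k$th point of the exit edge.
\item Consecutive points of a row are separated by a \emph{rung} across the strip, directed toward the pivot's side.
\item The weight of a directed path is the product of the coordinates to its left, omitting those on the final edge of $w$.
\end{itemize}
Each entry of $M(w)$ is the total weight of the paths with given initial and final wires. By Lindstr\"om's lemma, each minor is a sum of monomials with nonnegative coefficients. The rungs in a triangle spell a reduced word for the longest permutation. So if $w$ contains both kinds of turn, none of its minors is identically zero~\cite{FZ}.

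\subsubsection{The closed setting}

Let $\X$ be the space of $\PGL_d\C$ local systems that lift to $\SL_d\C$, with the volume coming from Goldman's complex symplectic form. This gives (X1).

Choose a pants decomposition in which each pair of pants has three distinct cuffs and connected complement, and complete it to a maximal lamination with finitely many leaves. Since $C$ retracts onto each pair of pants, a generic local system restricts to a generic one on each. Hence, for almost every $\rho$, the cuffs have eigenvalues of distinct moduli, and the eigenflags at the corners of the triangles are in general position.

The Bonahon--Dreyer coordinates~\cite{BD14} are triple and double ratios of these flags. They lie in an algebraic subgroup $H$ of a complex torus, and they determine the projective holonomy by rational formulas. The logarithms of their moduli lie in the open convex cone cut out by the closed leaf inequalities. Let $\mathcal{K}$ be its closure. The main theorem of~\cite{BD14} says that the positive real points over the open cone parameterize the Hitchin component homeomorphically.

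The local systems we're considering form a connected subset of $\X$, by the main theorem of~\cite{MMMZ2}. So they land in the identity component of $H$, which we'll identify with $(\C^\times)^N$.

On the Hitchin component, Goldman's form has constant coefficients in the coordinates of~\cite{BD17}, as shown in~\cite{BSZ}. Those coordinates are obtained from $\log z$ by a linear change, after adding functions of the pants coordinates to the shears along the cuffs. Goldman's holomorphic volume form is therefore a constant multiple of $\bigwedge d\log z_i$ on the Hitchin component, and hence everywhere by analytic continuation. This gives (X2) and (X3).

\subsection{Degrees}

Fix $v\in\R^N$. The \emph{degree} $\deg_v$ of a Laurent polynomial is the largest value of $\langle n,v\rangle$ over its monomials $z^n$. Extend it to rational functions by $\deg_v(P/Q)=\deg_vP-\deg_vQ$. For each nonzero $f$, the number $\deg_vf$ is continuous and positively homogeneous in $v$. For $z_0$ outside a hypersurface depending on $f$,
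\begin{equation}\label{ray}
\log|f(z_0e^{tv})|=t\deg_vf+O(1)\qquad\text{as }t\to+\infty .
\end{equation}
Define
\begin{align*}
s_k(w)&=\max\{\deg_vf: f\text{ is a }k\times k\text{ minor of }M(w)\}-\tfrac kd\deg_v\det M(w),\\
\Delta_k(w)&=2s_k(w)-s_{k-1}(w)-s_{k+1}(w),
\end{align*}
with $s_0=s_d=0$. By \eqref{ray}, these are the growth rates of $\log(\sigma_1\cdots\sigma_k)$ and $\log(\sigma_k/\sigma_{k+1})$ along a generic ray, once $M(w)$ is scaled to have determinant one. So $s_k$ is subadditive, $\Delta_k\ge0$, and $s_1\le\sum_k\Delta_k$.

\begin{prop}\label{growth}
For every nonzero $v\in\mathcal{K}$:
\begin{enumerate}
\item[(a)] There's a $K\ge1$ such that $s_k(ww')\ge s_k(w)+s_k(w')-K$ for all $k$ and all straight words $ww'$.
\item[(b)] The function $s_1$ is unbounded on straight words.
\end{enumerate}
\end{prop}

\subsection{Proof in the free setting}

Minors of the $M(w)$ have nonnegative coefficients, so nothing cancels when we multiply these matrices or their exterior powers.

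\paragraph{Part (a)}
By (W1), there's an $n$ such that every straight word of length $n$ contains both kinds of turn. Adding or removing a letter changes $s_k$ by a bounded amount, so we can assume $w=w_1u$ with $|u|=n$. Every entry of $\Lambda^kM(u)$ is nonzero, and there are finitely many possibilities for $u$. Some entry of the product
\[ \Lambda^kM(w')\;\Lambda^kM(u)\;\Lambda^kM(w_1) \]
has a term that links a top-degree entry of the first factor to a top-degree entry of the last. Hence $s_k(ww')\ge s_k(w')+s_k(w_1)-O(1)$, which proves (a).

\paragraph{Part (b)}
Define the \emph{gain} of a word as
\[ h(w)=\sum_j\deg_vM(w)_{jj}-\deg_v\det M(w). \]
The determinant is the product of the weights of the $d$ wires. So $h\ge0$, and $h(w)>0$ if some path leaves a wire, returns to it, and has higher degree than the wire. Since nothing cancels, $h(ww')\ge h(w)+h(w')$. Also, $s_1\ge h/d$.

It's enough to find one straight word with positive gain. By (W1) and (W2), there will then be straight words containing any number of disjoint copies of it.

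Suppose every straight word has zero gain. Take a triangle $T$ and a side $e$, and let $T'$ be the triangle across $e$. Consider the two words that pass from $T$ to $T'$ through $e$ and make opposite turns in these triangles. Both are straight: they're spelled by lines through the midpoint of $e$, nearly parallel to $e$.

Start with the word that turns left in $T$ and right in $T'$. A path on wire $k+1$ can step left across any rung of the $k$th strip in $T$, and step back across the first rung of that strip in $T'$. Its weight loses the coordinates between the two rungs. These are the $k$th point of $e$, together with an initial segment of the interior points of its row in $T$, counted from $e$. Since there's no gain, the sum of $v$ over each such set is nonnegative.

For the other word, a path on wire $k$ steps right and back, and its weight picks up the coordinates between the rungs. So the corresponding sums are nonpositive. This time the rows in $T$ are the ones that go around the other endpoint of $e$.

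Using empty initial segments, we see that $v$ vanishes on $e$. Each interior point of $T$ lies on one row of each kind, and the points preceding it on those rows are closer to $e$. By induction on distance from $e$, its $v$-coordinate is both nonnegative and nonpositive. Since $T$ and $e$ were arbitrary, $v=0$, a contradiction. \qed

\subsection{Proof in the closed setting}

Choose the frames so that $M(w)$ is, up to scale, the holonomy $M(\gamma)$ of an element $\gamma\in\pi_1C$ obtained by closing up $w$ with bounded paths. Take a positive real point $z_0$ over the open cone, generic enough that \eqref{ray} holds for the countably many functions we'll use. The ray $z_0e^{tv}$ describes Hitchin representations $\rho_t$, which leave every compact subset of the Hitchin component.

Fix $k$, and let $\tau$ be the irreducible representation of $\PGL_d\C$ with highest weight $\omega_k+\omega_{d-k}$. Then $D(\gamma)=s_k(\gamma)+s_{d-k}(\gamma)$ is the largest degree of an entry of $\tau M(\gamma)$. Martone and Zhang~\cite{MZ} show that there's a geodesic current $\mu_t$ whose intersection number $i(\mu_t,\gamma)$ is the logarithm of the spectral radius of $\tau\rho_t(\gamma)$, for every $\gamma$. The currents $\mu_t/t$ have bounded intersection with a filling curve, so they accumulate on a current $\mu$~\cite{Bon88}. It satisfies
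\begin{equation}\label{sandwich}
\deg_v\tr\tau M(\gamma)\le i(\mu,\gamma)\le D(\gamma).
\end{equation}

Give $C$ a hyperbolic metric. Pick a point $p$ in the universal cover such that the geodesics through $p$ have $\mu$-measure zero. Let $\ell(\gamma)$ be the measure of the geodesics separating $p$ from $\gamma p$. We claim that
\begin{equation}\label{current}
D(\gamma)=\ell(\gamma)+O(1).
\end{equation}

A generic representation is Zariski dense. So, by Burnside's theorem, there's a finite set $F\subset\pi_1C$ for which the matrices $\tau M(\eta)$, $\eta\in F$, span the matrix algebra over $\C(z)$. The entries of $\tau M(\gamma)$ are then fixed linear combinations of the traces $\tr\tau M(\gamma\eta)$. Since $i(\mu,\cdot)\le\ell$, we get
\[ D(\gamma)\le\max_{\eta\in F}i(\mu,\gamma\eta)+O(1)\le \ell(\gamma)+O(1). \]
Conversely, multiplying $\gamma$ by one of finitely many elements $\eta$ makes its axis pass within a bounded distance of $p$. Then $\ell(\gamma)\le i(\mu,\gamma\eta)+O(1)\le D(\gamma)+O(1)$. This proves \eqref{current}.

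\paragraph{Part (a)}
Straight segments are geodesics in the flat universal cover, so they're uniform quasigeodesics in the hyperbolic one. If a straight word splits into pieces representing $\gamma_1$ and $\gamma_2$, the point $\gamma_1p$ is therefore a bounded distance from the segment $[p,\gamma_1\gamma_2p]$. The defect $\ell(\gamma_1)+\ell(\gamma_2)-\ell(\gamma_1\gamma_2)$ is twice the measure of the geodesics separating that point from that segment, so it's bounded. By \eqref{current}, $D$ has bounded defect too. The defects of $s_k$ and $s_{d-k}$ are nonnegative, so each is bounded.

\paragraph{Part (b)}
Take $k=1$, and suppose $s_1$ is bounded on straight words. Then so is $D\le d\,s_1$. Closing up long leaves in a uniquely ergodic direction gives curves that converge, after division by their lengths, to the measured lamination of that direction. By \eqref{sandwich}, $\mu$ has zero intersection with this lamination. The laminations of two transverse directions fill $C$, so $\mu=0$.

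Now \eqref{sandwich} and \eqref{ray} show that $\tr\tau\rho_t(\gamma)$ stays bounded for each $\gamma$. Applying this to powers of $\gamma$ bounds the eigenvalue ratios of $\rho_t(\gamma)$. So the ray stays in a compact part of the character variety. That's impossible, because the Hitchin component is closed. \qed

\section{Domination is typical}\label{typical}

\subsection{Overview}
Let $\ang(\Sigma,\rho)$ be the angular measure of the set of directions in which $\rho$ is dominated. We'll show that the local systems for which this number is small have small total volume, even though $\X$ has infinite volume. Then we'll use the Teichm\"uller flow, which preserves volume, to magnify a small interval of directions.

\subsection{All but a finite volume}

\begin{lemma}\label{nocancel}
For any nonzero $f\in\C(z)$ and any $\epsilon>0$, we have
\[ \bigl|\log|f(z)|-\deg_{\log|z|}f\bigr|\le\epsilon\,\bigl\|\log|z|\bigr\| \]
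outside a set of finite Haar measure.
\end{lemma}
\begin{proof}
We can assume $f$ is a Laurent polynomial. On the compact torus $\log|z|=x$, it's a trigonometric polynomial with a fixed set of frequencies, whose largest coefficient is comparable to $L=\exp\deg_xf$. So $|f|\lesssim L$. By the Remez inequality, the set where $|f|<sL$ has measure $\lesssim s^c$, with constants independent of $x$. The inequality in the lemma thus fails on a fraction $\lesssim e^{-c\epsilon\|x\|}$ of the torus, and this is integrable over $x\in\R^N$.
\end{proof}

\begin{prop}\label{finitevol}
For every surface $\Sigma$, there's a neighborhood $\mathcal{N}$ of $\Sigma$, a number $\delta>0$, and a set $\mathcal{Y}\subset\X$ of finite volume, such that $\ang(\Sigma',\rho)\ge\delta$ for all $\Sigma'\in\mathcal{N}$ and $\rho\notin\mathcal{Y}$.
\end{prop}
\begin{proof}
Fix a unit vector $v\in\mathcal{K}$. By Proposition~\ref{growth}(a) and subadditivity,
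\[ \Delta_k(ww')\ge\Delta_k(w)+\Delta_k(w')-2K \]
for straight $ww'$. By part (b), some straight word $w_0$ has $\Delta_k(w_0)\ge10K$ for some $k$. Choose a direction $\theta$ without saddle connections in which $w_0$ occurs, and an $m$ such that every $\theta$-word $w$ of length $m$ contains $w_0$. Since $\Delta_k\ge0$, each of these words has $\Delta_k(w)\ge6K$.

Apply Lemma~\ref{nocancel} to the nonzero minors of $M(w)$, for the finitely many words of lengths $m$ and $2m$. Write $R=\|\log|z|\|$, and suppose $R^{-1}\log|z|$ lies in a small enough neighborhood of $v$. Outside a set of finite volume, we get
\[
\|\Lambda^k\rho(ww')\|\ge e^{-2KR}\|\Lambda^k\rho(w)\|\|\Lambda^k\rho(w')\|,
\qquad(\sigma_{k+1}/\sigma_k)\,\rho(w)\le e^{-5KR}
\]
for all $\theta$-words $ww'$ with $|w|=|w'|=m$. When $e^{KR}\ge100$, this says that $\rho$ passes the test at length $m$, with $\epsilon=e^{-2KR}$. The region where $e^{KR}<100$ has finite volume.

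Finitely many of these neighborhoods cover the unit vectors in $\mathcal{K}$. So only finitely many pairs $(\theta,m)$ are needed, and part 1 of Corollary~\ref{stable} provides $\mathcal{N}$ and $\delta$.
\end{proof}

\subsection{All but a small volume}

\begin{prop}\label{smallvol}
Given $\eta>0$, we can arrange that $\vol\mathcal{Y}<\eta$ in Proposition~\ref{finitevol}.
\end{prop}
\begin{proof}
First suppose $\Sigma$ is a union of vertical cylinders, and take $\mathcal{N},\delta,\mathcal{Y}$ from Proposition~\ref{finitevol}. Let $\mathcal{N}_j\subset\mathcal{N}$ be a shrinking basis of neighborhoods of $\Sigma$. Let $O_j$ be the interior of the set of $\rho$ with $\ang(\Sigma',\rho)\ge1/j$ for all $\Sigma'\in\mathcal{N}_j$. These sets increase with $j$. By Lemma~\ref{periodic} and part 2 of Corollary~\ref{stable}, their union has full measure. Since $\mathcal{Y}$ has finite volume, $\vol(\mathcal{Y}\smallsetminus O_j)<\eta$ for some $j$. Then $\mathcal{N}_j$, $\min(\delta,1/j)$, and $\mathcal{Y}\smallsetminus O_j$ do the job.

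In general, the orbit closure of $\Sigma$ contains a union of vertical cylinders. Let $\mathcal{N}$ be the open neighborhood of that surface that we just found, and pick $g\in\SL_2\R$ with $g\Sigma\in\mathcal{N}$. Acting by $g$ doesn't change the local systems or the leaves, and it moves the directions by a bi-Lipschitz map. So $g^{-1}\mathcal{N}$ works for $\Sigma$, with a smaller $\delta$.
\end{proof}

\subsection{Zooming in}

\begin{thm}\label{dominated}
In either setting, for almost every $\theta$, almost every local system is dominated in the direction $\theta$.
\end{thm}
\begin{proof}
Let $Z_\rho$ be the set of directions in which $\rho$ isn't dominated. Suppose the Borel set $\{(\theta,\rho):\theta\in Z_\rho\}$ has positive measure. At almost every one of its points, $\theta$ is a Lebesgue density point of $Z_\rho$. By Fubini's theorem, we can find a direction $\theta$ and a set $\mathcal{A}\subset\X$, with $0<\vol\mathcal{A}<\infty$, such that:
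\begin{itemize}
\item The direction $\theta$ is a density point of $Z_\rho$ for every $\rho\in\mathcal{A}$.
\item The surfaces $\Sigma_n=a_{t_n}r_\theta\Sigma$ converge in the stratum for some $t_n\to\infty$.
\end{itemize}
The direction $(s,1)$ on $\Sigma_n$ corresponds to the direction $(e^{-2t_n}s,1)$ on $r_\theta\Sigma$. So, for $\rho\in\mathcal{A}$, the dominated directions in any bounded range of $s$ have measure tending to zero. Reversing a direction doesn't affect whether $\rho$ is dominated, so $\ang(\Sigma_n,\rho)\to0$.

Apply Proposition~\ref{smallvol} to the limit surface, with $\eta=\tfrac12\vol\mathcal{A}$. For large $n$, the surface $\Sigma_n$ lies in $\mathcal{N}$ after a change of marking, and changes of marking preserve $\vol$. Hence
\[ \vol\{\rho\in\mathcal{A}:\ang(\Sigma_n,\rho)<\delta\}<\tfrac12\vol\mathcal{A}. \]
But the left-hand side tends to $\vol\mathcal{A}$, a contradiction.
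\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Intersect the full-measure sets of directions from Theorem~\ref{dominated} over all $d$, and discard the countably many directions with saddle connections. The dominated local systems have full measure, so they're dense. They form an open set by Corollary~\ref{stable}.

If the foliations of $C$ aren't orientable, the reverse of each leaf of $C$ also lifts to a leaf of $\Sigma$ in the direction $\theta$. So $k$-domination implies $(d-k)$-domination. This settles the claim about $d=3$.
\end{proof}

\section{Abelianization, one block at a time}\label{blocks}

\subsection{Overview}
In this section, we're in the free setting, and the vertical direction has no saddle connections. We'll reglue a dominated local system into a block diagonal one. Counting the parameters needed to reverse the process will let us apply Theorem~\ref{dominated} again to each block.

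\subsection{The fractured interval}

We'll use the framework of~\cite[\S\S3 and 5.7]{Fen}. On a well-cut horizontal segment $I$, the first return map $\alpha$ exchanges $r$ intervals. A local system with a frame over $I$ is the same thing as a cocycle $A$ over $\alpha$ that's constant on each of these intervals. So we can treat it as a point of $(\GL_d\C)^r$.

Let $B^-$ and $B^+$ be the break points of $\alpha$ and $\alpha^{-1}$. Each set has $r-1$ elements. The critical leaves meet $I$ in the disjoint union $W$ of the sets
\[ W^\pm=\{\alpha^{\pm n}b: b\in B^\pm,\ n\ge0\}. \]
The points listed are all distinct, and $n$ is called the \emph{grade}. The \emph{fractured interval} $\hat I$ is the closure of $I$ with each $w\in W$ replaced by a left copy $w_L$ and a right copy $w_R$. The map $\alpha$ lifts to a homeomorphism of $\hat I$.

Call a map $F$ from $\hat I$ to a metric space \emph{H\"older} if, for some $c>0$, the distance from $F(x)$ to $F(y)$ is $\lesssim e^{-cn}$ whenever no point of grade less than $n$ separates $x$ from $y$. We need two facts from~\cite[\S3.3.8 and Appendix C]{Fen}.
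\begin{description}
\item[Rigidity.] If $F$ is H\"older, and $F(w_L)=F(w_R)$ for every $w$ in a subinterval, then $F$ is constant there. Indeed, the points of grade less than $n$ cut the subinterval into $O(n)$ pieces, and $F$ changes by $O(e^{-cn})$ across each.
\item[Products.] If invertible matrices $u_w$ satisfy $\|u_w-1\|\lesssim e^{-c\operatorname{grade}w}$, the ordered product of the $u_w$ over $w<x$ converges to an invertible matrix, which is a H\"older function of $x$.
\end{description}

\subsection{Slithering}

Fix block sizes $d_1+\dots+d_p=d$. Let $L\subset\GL_d\C$ be the block diagonal group, and let $U^+$ and $U^-$ be the block lower and upper triangular unipotent groups. Let $\mathcal{D}\subset L^r$ be the open set of cocycles in which each block dominates the next.

Suppose $A$ is $k$-dominated for each $k=d_1+\dots+d_j$ with $j<p$. It has an invariant splitting $E_1\oplus\dots\oplus E_p$ over $\hat I$, listed from fastest to slowest. The slow flag, made of the spaces $E_j\oplus\dots\oplus E_p$, is the limit of the corresponding singular subspaces of the forward iterates of $A$, with exponentially small error~\cite{BoG}. So it's H\"older, and it only depends on the forward itinerary. The fast flag behaves the same way with respect to the backward itinerary. Hence the splitting is H\"older.

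The points $w_L$ and $w_R$ share their slow flag if $w\in W^+$, and their fast flag if $w\in W^-$. The \emph{slithering jump} $J_w$ is the unique linear map that sends each $E_j(w_L)$ to $E_j(w_R)$ and acts trivially on the successive quotients of the shared flag. For $d=2$, this is the jump in~\cite[\S6.3]{Fen}, crossed from left to right. Since the splitting is H\"older and uniformly transverse, $\|J_w-1\|$ decays exponentially with the grade. By uniqueness,
\begin{equation}\label{equivariant}
J_{\alpha w}=A(w)\,J_w\,A(w)^{-1}\qquad\text{for }w\notin B^- .
\end{equation}
Pick a frame $P_0$ adapted to the splitting at the left end of $\hat I$, and define
\[ P(x)=\Bigl(\prod_{w<x}J_w\Bigr)P_0, \]
with larger $w$ placed further to the left in the product.

\begin{prop}\label{abelianize}
The cocycle $D(x)=P(\alpha x)^{-1}A(x)P(x)$ is constant on each exchanged interval, and it belongs to $\mathcal{D}$.
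\end{prop}
\begin{proof}
The subspace $P(x)^{-1}E_j(x)$ is a H\"older function of $x$. Since $P(w_R)=J_wP(w_L)$, its values at $w_L$ and $w_R$ agree. By rigidity, it's constant. So every frame $P(x)$ is adapted to the splitting, and $D$ is block diagonal, with each block dominating the next. The function $D$ is H\"older too, and \eqref{equivariant} gives $D(w_L)=D(w_R)$ for $w\notin B^-$. By rigidity again, $D$ is constant on each exchanged interval.
\end{proof}

\subsection{Going back}

Start with $D\in\mathcal{D}$, a matrix $P_0\in\GL_d\C$, and an element $u_b\in U^\pm$ for each $b\in B^\pm$. Extend $u$ to all of $W$ by the rule
\begin{equation}\label{rule}
u_{\alpha w}=D(w)\,u_w\,D(w)^{-1}\qquad\text{for }w\notin B^- .
\end{equation}
Conjugation by $D$ contracts $U^+$ in forward time and $U^-$ in backward time. So $\|u_w-1\|$ decays exponentially with the grade, locally uniformly in our data. Let
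\[ Q(x)=P_0\prod_{w<x}u_w, \]
with larger $w$ placed further to the right.

If $x<y$ lie in the same exchanged interval, $\alpha$ maps the critical points between them onto the ones between $\alpha x$ and $\alpha y$. So \eqref{rule} gives
\[ Q(\alpha x)^{-1}Q(\alpha y)=D(x)\,Q(x)^{-1}Q(y)\,D(x)^{-1}. \]
This says that $Q(\alpha x)D(x)Q(x)^{-1}$ is constant on each exchanged interval. Call this cocycle $\Psi(D,u,P_0)\in(\GL_d\C)^r$. The products converge locally uniformly, so $\Psi$ is holomorphic.

\begin{prop}\label{null}
Let $\mathcal{Z}\subset\mathcal{D}$ be a null set, invariant under conjugation by $L$. The cocycles $A$ for which Proposition~\ref{abelianize} produces an element of $\mathcal{Z}$ form a null set.
\end{prop}
\begin{proof}
Given such an $A$, define $u_w=P(w_L)^{-1}P(w_R)$. This is $J_w$ written in an adapted frame, so it lies in $U^\pm$ for $w\in W^\pm$. It satisfies \eqref{rule} because of \eqref{equivariant}. The function $PQ^{-1}$ is H\"older, and it takes the same value at $w_L$ and $w_R$. By rigidity, $P=Q$. Hence $A=\Psi(D,u,P_0)$.

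We're free to multiply $P_0$ on the right by an element of $L$. So we can take it from one of countably many holomorphic local sections of $\GL_d\C\to\GL_d\C/L$. With this restriction, the domain of $\Psi$ has dimension
\[ r\dim L+(r-1)(\dim U^++\dim U^-)+(d^2-\dim L)=rd^2, \]
the same as its target. A holomorphic map between manifolds of equal dimension sends null sets to null sets, and the condition $D\in\mathcal{Z}$ cuts out a null set in the domain.
\end{proof}

\subsection{Induction on rank}

\begin{proof}[Proof of Theorem~\ref{A}]
Take a direction without saddle connections for which the conclusion of Theorem~\ref{dominated} holds in every rank, and rotate it to the vertical. We'll show by induction that almost every $A\in(\GL_d\C)^r$ is uniformly hyperbolic. Scalars don't matter, so the same will hold for $\SL_d\C$.

For $d=1$, the condition is empty. For $d\ge2$, almost every $A$ is $k$-dominated for some $k$. Use the block sizes $k$ and $d-k$. Since $A$ is continuously conjugate to $D$, it's uniformly hyperbolic whenever both blocks of $D$ are. By induction, this only fails for a null set of $D$. By Proposition~\ref{null}, it only fails for a null set of $A$. Density follows, and openness comes from Corollary~\ref{stable}.

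Finally, let $A\in(\SL_d\C)^r$ be uniformly hyperbolic. Apply Proposition~\ref{abelianize} with blocks of size one and $\det P_0=1$. Then $D$ describes a diagonal $\SL_d\C$ local system. Because $P^{-1}$ intertwines $A$ with $D$, it extends along the vertical leaves to a stalkwise isomorphism over the whole fractured surface. The deviation of this isomorphism, in the sense of~\cite{Fen}, is $P(y)P(x)^{-1}$. That's the ordered product of the slithering jumps between $x$ and $y$.
\end{proof}

\section{Density can fail}\label{fails}

\subsection{Overview}
We'll find affine automorphisms of a surface that stretch it more and more, while barely moving the local systems in a fixed open set. They'll carry a fixed closed leaf to long closed leaves whose holonomies have bounded eigenvalues.

\subsection{Commutators near the identity}

The following argument is due to Ghys~\cite{Ghys}; see also~\cite{RR}. In the free group on $f_0$ and $g_0$, define
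\[ f_{n+1}=[f_n,g_n],\qquad g_{n+1}=[f_n,g_n^{-1}], \]
where $[f,g]=fgf^{-1}g^{-1}$. If $f_n$ and $g_n$ are free generators of a subgroup, $f_{n+1}$ and $g_{n+1}$ don't commute, so they're free generators of a subgroup too. Thus $f_n$ is a nontrivial element of the $n$th derived subgroup, and the sequence $f_n$ leaves every finite set.

\begin{lemma}\label{ghys}
Suppose $f_0$ and $g_0$ act on a complex manifold by automorphisms that fix a point $o$ and have derivative $1$ there. Then $f_n^{\pm1}$ converge uniformly to the identity on a neighborhood of $o$.
\end{lemma}
\begin{proof}
Work in a chart centered at $o$. Suppose $f^{\pm1}$ and $g^{\pm1}$ move points by at most $\epsilon$ on the ball of radius $R$, and take $\tau$ with $8\epsilon\le\tau<R$. Write $f=1+F$ and $g=1+G$. For $\|x\|<R-\tau$, set $y=f^{-1}g^{-1}x$. Then
\[ [f,g]x-x=fgy-gfy=\bigl(F(gy)-F(y)\bigr)-\bigl(G(fy)-G(y)\bigr). \]
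The points $y,fy,gy$ lie in the ball of radius $R-\tau/2$. There, Cauchy's estimate bounds the derivatives of $F$ and $G$ by $2\epsilon/\tau$. So $[f,g]$ moves $x$ by at most $4\epsilon^2/\tau$. The same bound holds for $[f,g^{-1}]$, and for the inverses of both commutators.

Start from a ball of radius $R_0$, and use $\tau_n=2^{-n-2}R_0$ at step $n$. The radii stay above $R_0/2$. The displacement bounds $\epsilon_n$ satisfy
\[ \epsilon_{n+1}/\tau_{n+1}=8(\epsilon_n/\tau_n)^2 . \]
Since $\epsilon_0=O(R_0^2)$, we can choose $R_0$ so that $\epsilon_0/\tau_0\le1/16$. Then the estimate applies at every step, and $\epsilon_n\to0$.
\end{proof}

\subsection{Two surfaces}

We need a surface with a horizontal cylinder curve $\gamma_1$ and a vertical cylinder curve $\gamma_2$, such that some powers $T_1,T_2$ of their Dehn twists are affine and act as in Lemma~\ref{ghys}.

\subsubsection{A closed surface}

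Sending a marked quadratic differential to its horizontal and vertical foliations gives a homeomorphism onto the open set of filling pairs of measured foliations~\cite{GM}. The differentials with simple zeros form an open set. Weighted separating simple closed curves are dense among measured foliations, because the mapping class group acts minimally on projective measured foliations.

So there's a half-translation surface $C$ of genus $g$, with all cone angles $3\pi$, which is a single horizontal cylinder and a single vertical cylinder, both with separating cores. The Dehn twists $T_1,T_2$ about these cores are represented by affine maps.

Remove a small disk away from the cores. The twists now act on a free group of rank $2g$, and hence on $(\SL_d\C)^{2g}$. They preserve the subvariety $\Hom(\pi_1C,\SL_d\C)$, and they fix the trivial representation $o$. Their derivatives at $o$ are given by their action on the abelianization of the free group. That action is trivial, because the cores are separating.

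\subsubsection{The square torus}

Let $a$ and $b$ be the standard generators of the fundamental group of the punctured torus. Every trace of an $\SL_2\C$ representation is a polynomial in $(x,y,z)=(\tr a,\tr b,\tr ab)$, and this triple takes every value in $\C^3$. The horizontal and vertical twists, suitably oriented, act by
\[ (x,y,z)\mapsto(x,\,z,\,xz-y),\qquad(x,y,z)\mapsto(z,\,y,\,yz-x). \]
Both fix the origin $o$, with derivatives of order four. Let $T_1,T_2$ be their fourth powers.

\subsection{The exceptional direction}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
On either surface, the linear parts of $T_1$ and $T_2$ are parabolics with different fixed directions. They generate a non-elementary Fuchsian group. Choose words $f_0,g_0$ in $T_1,T_2$ whose linear parts freely generate a convex cocompact Schottky group $\Gamma$.

By Lemma~\ref{ghys}, there's a neighborhood of $o$ on which $f_n^{\pm1}$ converge to the identity. Let $\mathcal{U}$ be the corresponding nonempty open set of representations. For $\rho\in\mathcal{U}$, the eigenvalues of $\rho(f_n\gamma_i)$ converge to the eigenvalues of $\rho(\gamma_i)$. In particular, their ratios are bounded.

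The linear parts $Df_n$ leave every finite subset of the discrete group $\Gamma$, so $\|Df_n\|\to\infty$. After passing to a subsequence, one of the curves $\gamma\in\{\gamma_1,\gamma_2\}$ is stretched by a factor comparable to $\|Df_n\|$. Passing to a further subsequence, the directions of the closed leaves $f_n\gamma$ converge to a point $\theta$ in the limit set of $\Gamma$. None of these choices depends on $d$.

Since $\Gamma$ is convex cocompact, the hyperbolic ray toward $\theta$ stays within a bounded distance of a $\Gamma$-orbit. Equivalently, for every $t\ge0$, the matrix $a_tr_\theta$ is a bounded matrix times an element of $\Gamma$. Elements of $\Gamma$ fix our surface as a point of its stratum, so the Teichm\"uller ray stays in a compact subset of the stratum. A saddle connection in the direction $\theta$ would shrink to length zero along the ray, so there aren't any.

Suppose some $\rho\in\mathcal{U}$ were $k$-dominated in the direction $\theta$. By Corollary~\ref{stable}, it would be $k$-dominated, with uniform constants, in the directions of $f_n\gamma$ for all large $n$. Apply this to leaves that go around $f_n\gamma$ many times. It shows that the ratio between the $k$th and $(k+1)$st eigenvalue moduli of $\rho(f_n\gamma)$, for a suitable orientation, is exponentially large in the length of $f_n\gamma$. These lengths go to infinity, while the ratios are bounded. Hence, nothing in $\mathcal{U}$ is dominated in the direction $\theta$.
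\end{proof}

\end{document}
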